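\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\calL}{\mathcal L}
\newcommand{\calK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\de}{\,\mathrm d}
\newcommand{\vx}{\boldsymbol x}
\newcommand{\vk}{\boldsymbol k}
\newcommand{\vb}{\boldsymbol b}

\title{Sharp Weyl laws for products of balls\\ and surfaces of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The remainder in Weyl's law for an integrable system is governed by a lattice point problem, and its true order is seldom known. We determine its exponent for every product of two or more Euclidean balls or twist spheres of revolution. In total dimension $d\geq4$, the error in the two-term law is $O(\lambda^{d-2+\eps})$ and is not $o(\lambda^{d-2})$. For three or more balls, we prove that the unsmoothed counting function has a third asymptotic term, with a power saving. Bounds of this strength go back to Landau and Walfisz for flat tori, whose eigenvalues are values of a quadratic form. We replace the theta sums of the flat case by sums with a general homogeneous phase, and estimate their mean square by iterating Poisson summation.
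\end{abstract}

\tableofcontents

\section{Introduction}

Let $M$ be a compact Riemannian manifold of dimension $d$, and let $\mu_1\leq\mu_2\leq\cdots$ be the eigenvalues of its Laplacian, with Dirichlet conditions if there is a boundary. We study the remainder $R_M$ in the Weyl law
\begin{equation}\label{eq:weyl}
N_M(\lambda):=\#\{j:\mu_j\leq\lambda^2\}=a_0\lambda^d+a_1\lambda^{d-1}+R_M(\lambda).
\end{equation}
With $\omega_d$ the volume of the unit ball in $\R^d$, the coefficients are
\begin{equation}\label{eq:coefficients}
a_0=\frac{\omega_d\Vol(M)}{(2\pi)^d},\qquad
a_1=-\frac{\omega_{d-1}\Vol(\partial M)}{4(2\pi)^{d-1}}.
\end{equation}
The third heat invariant, unless it vanishes, prevents $R_M$ from being $o(\lambda^{d-2})$. The problem is to decide for which $M$ the exponent $d-2$ is attained.

For flat tori this is the lattice point problem for ellipsoids. The exponent is attained in dimension $d\geq4$ by rational tori, through work of Landau and Walfisz, and G\"otze \cite{Gotze} proved the bound $O(\lambda^{d-2})$ for all flat tori with $d\geq5$; see \cite{IKKN} for a survey. These results rest on the transformation theory of theta functions.

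For curved integrable systems the known exponents are larger. Colin de Verdi\`ere \cite{CdV77,CdV80} obtained $d-2+\frac2{d+1}$ for non-degenerate systems with global action variables. For the disc $\D$, the exponent $\frac23$ of Kuznetsov and Fedosov \cite{KF} has been lowered to about $0.63$ \cite{GMWW}, and for a ball one has about $d-2+0.63$ \cite{Guo}. Iosevich and Wyman \cite{IW} asked how far the remainder improves on a Cartesian product, and proved the exponent $d-2+\frac2{r+1}$ for a product of $r$ round spheres. General closed products gain a logarithm over H\"ormander's bound \cite{CG}, and inherit a power saving from any one factor \cite{HST}. For the bidisc $\D^2\subset\R^4$, summing the estimate for one disc over the eigenvalues of the other gives $O(\lambda^{2.63})$, the best bound we know of.

Throughout, $e(x)=\mathrm e^{2\pi\mathrm ix}$ and $\lambda\geq2$. We write $\eps$ for an arbitrarily small and $A$ for an arbitrarily large positive number. Implied constants may depend on these and on the manifolds.

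Consider a smooth sphere of revolution with exactly one equator, which is non-degenerate. By \cite[Th\'eor\`eme 6.1]{CdV80}, its eigenvalues can be labelled so that
\begin{equation}\label{eq:revolution}
\mu_{m,l}=H(m,l+\tfrac12)^2+O(1),\qquad (m,l)\in\Z^2,\quad |m|\leq l.
\end{equation}
Here $H$ is the Hamiltonian of the geodesic flow in action variables. It is positive, homogeneous of degree one, and smooth near the cone $\{|x_1|\leq x_2\}\setminus\{0\}$. We speak of a \emph{twist sphere} if the Hessian of $H$ is nowhere the zero matrix on this cone. Ellipsoids of revolution other than round spheres are examples; cf.~\cite{Bleher}. We call a manifold \emph{basic} if it is a Euclidean ball of dimension at least two, a twist sphere, or a flat two-torus.

Our first theorem shows that two basic factors are enough to reach the exponent $d-2$.

\begin{theorem}\label{thm:main1}
Let $M=M_1\times\cdots\times M_r$ with $r\geq2$, where each $M_i$ is compact, has dimension at least two, and has smooth or empty boundary. Let $d=\dim M$.
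\begin{enumerate}
\item[(i)] \emph{Upper bound.} If $M_1$ and $M_2$ are basic, then
\begin{equation}\label{eq:main1}
R_M(\lambda)=O(\lambda^{d-2+\eps}).
\end{equation}
\item[(ii)] \emph{Sharpness.} If every factor is a ball or a twist sphere, then
\[
\limsup_{\lambda\to\infty}\lambda^{2-d}R_M(\lambda)>0.
\]
\end{enumerate}
\end{theorem}

With one more ball, the term of order $\lambda^{d-2}$ is visible without any averaging in $\lambda$.

\begin{theorem}\label{thm:main2}
There is an absolute constant $\delta_0>0$ with the following property. Let $M$ be as in Theorem \ref{thm:main1}\,(i), with $r\geq3$ and $M_3$ a ball. Then
\begin{equation}\label{eq:main2}
N_M(\lambda)=a_0\lambda^d+a_1\lambda^{d-1}+a_2\lambda^{d-2}+O(\lambda^{d-2-\delta_0}),
\end{equation}
where $\Gamma(d/2)a_2$ is the coefficient of $s^{1-d/2}$ in the expansion of $\sum_j\mathrm e^{-s\mu_j}$ as $s\to0$.
\end{theorem}

\begin{remark}
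For products of unit discs, the two theorems read
\[
N_{\D^2}(\lambda)=\frac{\lambda^4}{32}-\frac{\lambda^3}{6}+O(\lambda^{2+\eps}),\qquad
N_{\D^3}(\lambda)=\frac{\lambda^6}{384}-\frac{\lambda^5}{40}+\frac{4+3\pi}{128}\lambda^4+O(\lambda^{4-\delta_0}).
\]
No Diophantine condition on the radii is needed in either theorem. By contrast, \eqref{eq:main2} fails for a cube of any dimension, whose counting function has jumps of order at least $\lambda^{d-2}$.
\end{remark}

\begin{remark}
We have not removed the factor $\lambda^\eps$ from \eqref{eq:main1}. Nor do we treat integrable systems that are not products. In particular, the exponent for a single ball remains open.
\end{remark}

Both theorems follow from an estimate for the trace of the Schr\"odinger propagator. Fix $\chi\in C_c^\infty(-3,3)$ with $\chi=1$ on $[-2,2]$, and put
\begin{equation}\label{eq:trace}
T_M(t)=\sum_j\chi(\mu_j/\lambda^2)\,e(t\mu_j).
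\end{equation}
For a flat torus this is a theta sum.

\begin{theorem}\label{thm:main3}
Let $M$ be basic of dimension $n$, and fix $c>0$. Uniformly for $\tau\geq c/\lambda$,
\begin{equation}\label{eq:main3}
\frac1\tau\int_{c/\lambda\leq|t|\leq\tau}|T_M(t)|^2\de t\ll\lambda^{2n-2+\eps}.
\end{equation}
\end{theorem}

\begin{remark}
For $n=2$ this is square-root cancellation on average. The proof alternates Poisson summation with the monotonicity of a counting function, and improves an exponent at each step. This scheme is due to Robert and Sargos \cite{RS}, who applied it to monomials in one variable. Huang \cite{Huang} used a related iteration, based on projective duality, to count rational points near hypersurfaces. We need it for arbitrary homogeneous phases in two variables, with enough uniformity to cover the whispering gallery modes of a ball.
\end{remark}

Section \ref{sec:short} evaluates $T_M$ for $|t|\ll1/\lambda$ from the classical short-time expansion of the wave trace. Section \ref{sec:mean} proves the mean square bound for sums with a homogeneous phase, and Section \ref{sec:trace} deduces Theorem \ref{thm:main3} from it. Theorems \ref{thm:main1} and \ref{thm:main2} are proved in Sections \ref{sec:two} and \ref{sec:three}.

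\section{The trace at short times}\label{sec:short}

In this section $M$ is compact of dimension $n\geq2$, with smooth or empty boundary. We use the following result of Duistermaat and Guillemin \cite[Proposition 2.1]{DG} in the closed case, and of Ivrii \cite{Ivrii80,Ivrii98} in the presence of a boundary. Let $\rho$ be an even Schwartz function whose Fourier transform equals $1$ near $0$ and has sufficiently small support. Then
\begin{equation}\label{eq:wave}
\sum_j\rho(s-\sqrt{\mu_j})=\sum_{i=0}^2(n-i)\alpha_is^{n-1-i}+O(s^{n-4}),\qquad s\geq1,
\end{equation}
where $\alpha_0,\alpha_1$ are the coefficients \eqref{eq:coefficients} of $M$. For $n=2$ there is no term in $s^{-1}$, because the heat trace has no logarithmic term \cite{MS}. In that case \eqref{eq:wave} leaves $\alpha_2$ undetermined, and we choose it below.

Let $m_a$ be the measure on $[0,\infty)$ with $m_a([0,E])=E^{a/2}$, so that $m_0$ is the unit mass at $0$. Define
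\begin{equation}\label{eq:W}
W=\alpha_0m_n+\alpha_1m_{n-1}+\alpha_2m_{n-2},\qquad
T_M^0(t)=\int\chi(E/\lambda^2)e(tE)\de W(E).
\end{equation}
A dyadic partition of unity gives, for $E\geq0$,
\begin{equation}\label{eq:dyadic}
\chi(E/\lambda^2)=w_1(E)+\sum_{\ell=2,4,8,\ldots\leq4\lambda}w_\ell(E/\ell^2).
\end{equation}
Here $w_1$ vanishes for $E>4$, and the other $w_\ell$ lie in a bounded subset of $C_c^\infty([\frac14,4])$. Those with $\ell\leq\lambda/2$ do not depend on $\lambda$. Integration by parts gives
\begin{equation}\label{eq:W-piece}
\int w_\ell(E/\ell^2)e(tE)\de W(E)\ll\ell^n(1+|t|\ell^2)^{-2},\qquad \ell\geq2.
\end{equation}
Summing over $\ell$, we see that $T_M^0(t)\ll\lambda^n$ for all $t$, and that for fixed $c>0$
\begin{equation}\label{eq:T0}
T_M^0(t)\ll\lambda^{n-1},\qquad|t|\geq c/\lambda.
\end{equation}
We also have the trivial bound $T_M(t)\ll\lambda^n$.

\begin{lemma}\label{lem:short}
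There is $c_0>0$ such that, for $\ell\geq2$ and $|t|\leq c_0/\ell$,
\begin{equation}\label{eq:short-piece}
\sum_jw_\ell(\mu_j/\ell^2)e(t\mu_j)=\int w_\ell(E/\ell^2)e(tE)\de W(E)+O(\ell^{n-3}).
\end{equation}
Moreover, with a suitable choice of $\alpha_2$ when $n=2$,
\begin{equation}\label{eq:short}
T_M(t)=T_M^0(t)+O(\lambda^{n-11/5}),\qquad|t|\leq c_0/(4\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\widehat\rho=1$ on $[-8c_0,8c_0]$. Let $F(s)=w_\ell(s^2/\ell^2)e(ts^2)$ for $s>0$, and $F(s)=0$ otherwise. On the support of $F$ we have $|2ts|\leq4c_0$. Integrating by parts, we find that $\widehat F(\xi)(1-\widehat\rho(\xi))$ and each of its derivatives is $O(\ell^{-A}(1+|\xi|)^{-A})$. Hence
\[
F(s)-F*\rho(s)\ll\ell^{-A}(1+|s|)^{-A}.
\]
We sum this over $s=\sqrt{\mu_j}$ and insert \eqref{eq:wave} to obtain \eqref{eq:short-piece}.

For $n\geq3$, summing \eqref{eq:short-piece} over $\ell$ gives \eqref{eq:short} with error $O(\lambda^{n-3}\log\lambda)$. For $n=2$, take $\alpha_2=0$ for the moment, and let $Z_\ell(t)$ be the contribution of $w_\ell$ to $T_M(t)-T_M^0(t)$. The terms with $\ell>\lambda^{1/5}$ total $O(\lambda^{-1/5})$ by \eqref{eq:short-piece}. For the others, the trivial estimate $Z_\ell(t)-Z_\ell(0)\ll|t|\ell^4$ also gives a total error $O(\lambda^{-1/5})$. For large $\lambda$ these $Z_\ell(0)$ are independent of $\lambda$, and they are $O(1/\ell)$. Their sum is therefore a constant plus $O(\lambda^{-1/5})$. We take this constant as $\alpha_2$.
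\end{proof}

\section{Sums with a homogeneous phase}\label{sec:mean}

Fix constants $C\geq2$ and $C_0,C_1,\ldots$. Let $0<\eta\leq1$, let $J\subset[-C,C]$ be a compact interval, and let $\phi$ be a smooth real function on the $1/C$-neighbourhood $J^+$ of $J$. Put
\[
D(\theta)=1+\eta\big(\phi(\theta)-\theta\phi'(\theta)\big).
\]
We call $(\eta,\phi,J)$ \emph{admissible} if, on $J^+$,
\begin{equation}\label{eq:admissible}
|\phi^{(l)}|\leq C_l\quad(l\geq0),\qquad\min\{|\phi''|,\ 1+\eta\phi,\ D\}\geq1/C.
\end{equation}
To such a triple we attach the phase and the region
\[
G(\vx)=x_1\big(1+\eta\phi(x_2/x_1)\big),\qquad
\Omega=\{\vx\in\R^2:C^{-1}\leq x_1\leq C,\ x_2/x_1\in J\}.
\]
Note that $\partial G/\partial x_1=D(x_2/x_1)$. Implied constants in this section may depend on $C$ and the $C_l$, but not otherwise on the triple.

A \emph{grid} with densities $L_1,L_2$ is a translate $\calL$ of $L_1^{-1}\Z\times L_2^{-1}\Z$. We set
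\[
L=L_1L_2,\qquad B=L_1^2+\eta^{-1}L_2^2,
\]
so that $B\geq L$, and define
\[
P(Y)=\#\{(\vx,\vx')\in(\calL\cap\Omega)^2:|G(\vx)-G(\vx')|\leq1/Y\}.
\]
For $p\in\{1,2\}$, $\vb\in\R^2$, and a smooth function $v$ supported in $\Omega$ with each derivative $O(1)$, let
\begin{equation}\label{eq:S}
S(y)=\sum_{\vx\in\calL}v(\vx)\,e\big(yG(\vx)^p+\vb\cdot\vx\big).
\end{equation}

\begin{theorem}\label{thm:mean}
Let $(\eta,\phi,J)$ be admissible, and let $L_1,L_2,Y\geq1$.
\begin{enumerate}
\item[(i)] We have $P(Y)\ll L^2/Y+BL^\eps$.
\item[(ii)] If $L_2\leq L_1$ and $c>0$ is fixed, then uniformly in $\vb$,
\[
\frac1Y\int_{cL_1\leq|y|\leq Y}|S(y)|^2\de y\ll BL^\eps.
\]
\end{enumerate}
\end{theorem}

We pass between pair counts and mean squares by the following standard lemma.

\begin{lemma}\label{lem:fejer}
Let $(u_i)$ be a finite family of real numbers, let $Y>0$, and let $Q$ be the number of pairs $(i,j)$ with $|u_i-u_j|\leq1/Y$. Then, for $|c_i|\leq1$,
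\[
\frac1Y\int_{-Y}^Y\Big|\sum_ic_ie(yu_i)\Big|^2\de y\ll\sum_{i,j}(1+Y|u_i-u_j|)^{-2}\ll Q.
\]
If all $c_i\geq0$, the left-hand side is $\gg\sum_{|u_i-u_j|\leq1/Y}c_ic_j$.
\end{lemma}

\begin{proof}
The indicator of $[-Y,Y]$ lies between $(1-2|y|/Y)_+$ and $2(1-|y|/2Y)_+$. Expanding the square against these weights gives the first and last assertions. For the middle one, divide $\R$ into intervals of length $1/Y$, and apply Cauchy--Schwarz to the numbers of points they contain.
\end{proof}

Poisson summation gives
\begin{equation}\label{eq:poisson}
S(y)=L\sum_{\vk}c_{\vk}F_{\vk}(y),\qquad
F_{\vk}(y)=\int v(\vx)e\big(yG(\vx)^p-\vk\cdot\vx\big)\de\vx,
\end{equation}
where $|c_{\vk}|=1$ and $\vk$ runs over $(L_1\Z\times L_2\Z)-\vb$. On $\Omega$ the derivatives of $G$ are bounded and $\partial G/\partial x_1\gg1$. Integration by parts therefore gives constants $C',c'>0$ such that
\begin{align}
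F_{\vk}(y)&\ll|\vk|^{-A}&&\text{if }|\vk|\geq C'(1+|y|),\label{eq:large-k}\\
F_{\vk}(y)&\ll(1+|y|)^{-A}&&\text{if }|k_1|\leq c'|y|.\label{eq:small-k}
\end{align}

Call $\gamma>0$ \emph{permissible} if
\begin{equation}\label{eq:permissible}
P(Y)\ll L^2/Y+BL^\gamma
\end{equation}
holds for every choice of the constants in \eqref{eq:admissible}, all admissible triples, all grids with $L_1,L_2\geq1$, and all $Y\geq1$. Since $P(Y)\ll L^2\leq BL$, the exponent $1$ is permissible.

\begin{lemma}\label{lem:dual}
Let $\gamma$ be permissible, fix $c>0$, and let $L_1,L_2\geq1$ and $1\leq Y\leq L$. Let $\calK$ be the set of $\vk$ in \eqref{eq:poisson} with $|k_1|\geq cL_1$ and $|\vk|\leq2C'Y$. Then
\begin{equation}\label{eq:dual}
\int_\R\Big|L\sum_{\vk\in\calK}c_{\vk}F_{\vk}(y)\Big|^2\de y\ll YB\,(1+Y^2/L)^\gamma.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\calK$ is non-empty, so that $Y\gg L_1$. In the coordinates $\vx=r(1,\theta)/(1+\eta\phi(\theta))$ we have $G(\vx)=r$. Thus $F_{\vk}(y)=\int e(yr^p)I_{\vk}(r)\de r$, where
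\[
I_{\vk}(r)=e(-rk_1)\int\tilde v(r,\theta)\,e\big(-r\Phi_{\vk}(\theta)\big)\de\theta,\qquad
\Phi_{\vk}(\theta)=\frac{k_2\theta-\eta k_1\phi(\theta)}{1+\eta\phi(\theta)}.
\]
The amplitude $\tilde v$ has bounded derivatives and is supported where $r\asymp1$ and $\theta\in J$. By Plancherel's theorem in the variable $r^p$, it suffices to bound
\begin{equation}\label{eq:plancherel}
L^2\int\Big|\sum_{\vk\in\calK}c_{\vk}I_{\vk}(r)\Big|^2\de r.
\end{equation}
With $q=\phi'/D$, differentiation gives
\begin{equation}\label{eq:derivatives}
\Phi_{\vk}'=\frac{D\,(k_2-\eta k_1q)}{(1+\eta\phi)^2},\qquad
q'=\frac{(1+\eta\phi)\,\phi''}{D^2}.
\end{equation}
In particular $|q'|\asymp1$. Let $J^*$ be the image under $q$ of the closed $1/(2C)$-neighbourhood of $J$. We call $\vk$ \emph{stationary} if $\eta|k_1|>1$ and $u:=k_2/(\eta k_1)\in J^*$.

\medskip
\emph{Non-stationary frequencies.} Put $X_{\vk}=1+\eta|k_1|+|k_2|$. By \eqref{eq:derivatives}, either $X_{\vk}\ll1$ or $|\Phi_{\vk}'|\gg X_{\vk}$ on $J$. Hence $e(rk_1)I_{\vk}(r)$ and its first two derivatives in $r$ are $O(X_{\vk}^{-4})$. For two such frequencies it follows that
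\[
\int I_{\vk}\overline{I_{\vk'}}\de r\ll(X_{\vk}X_{\vk'})^{-4}(1+|k_1-k_1'|)^{-2}.
\]
Each coordinate of $\vk$ ranges over a $1$-separated set, and $|k_1|\geq cL_1$. The contribution to \eqref{eq:plancherel} is therefore
\[
\ll L^2\sum_{k_1}(1+\eta|k_1|)^{-2}\ll\frac{L^2}{\eta L_1}\leq L_1B\ll YB.
\]

\emph{The dual triple.} For $u\in q(J^+)$, put $\theta=q^{-1}(u)$ and define
\[
\phi^*(u)=\frac{u\theta-\phi(\theta)}{1+\eta\phi(\theta)}.
\]
At fixed $u$ the right-hand side is stationary in $\theta$, so $(\phi^*)'(u)=\theta/(1+\eta\phi(\theta))$. From this and $u=\phi'/D$ we obtain
\[
(\phi^*)''=\frac{D}{(1+\eta\phi)^2q'},\qquad
1+\eta\phi^*=\frac1D,\qquad
1+\eta\big(\phi^*-u(\phi^*)'\big)=\frac1{1+\eta\phi}.
\]
Thus $(\eta,\phi^*,J^*)$ is admissible, with constants depending only on the original ones. We mark the objects attached to it with a star.

\medskip
\emph{Stationary frequencies.} The two signs of $k_1$ are treated alike, so let $K/2<k_1\leq K$, where $K$ is a power of two with $L_1\ll K\ll Y$. The function $\Phi_{\vk}/(\eta k_1)$ has one critical point, which is uniformly non-degenerate and has critical value $\phi^*(u)$. Stationary phase \cite[Chapter VIII, \S1]{Stein} gives
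\[
I_{\vk}(r)=(\eta K)^{-1/2}\,e\big(-rKG^*(\vx^*)\big)\,a_{\vk}(r),\qquad
\vx^*=\Big(\frac{k_1}K,\frac{k_2}{\eta K}\Big),
\]
where $a_{\vk}$ has bounded derivatives and is supported in $r\asymp1$. The points $\vx^*$ lie in $\Omega^*$ and in a grid with densities
\[
L_1^*=K/L_1\gg1,\qquad L_2^*=\eta K/L_2.
\]
We integrate by parts twice in $r$ and apply Lemma \ref{lem:fejer}. This bounds the contribution of the present range to \eqref{eq:plancherel} by a constant times
\begin{equation}\label{eq:range}
\frac{L^2}{\eta K}\,P^*(K).
\end{equation}

Suppose first that $L_2^*<1$. Then the points lie on $O(1)$ horizontal segments. Along each of them $G^*$ increases in steps $\gg1/L_1^*\geq1/K$. So $P^*(K)\ll L_1^*$, and \eqref{eq:range} is $\ll L_1L_2^2/\eta\ll KB$.

Suppose next that $L_2^*\geq1$. After refining the grid by a bounded factor if $L_1^*<1$, we may apply \eqref{eq:permissible}. Since
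\[
L^*=\frac{\eta K^2}{L},\qquad
B^*=\frac{K^2}{L_1^2}+\frac{\eta K^2}{L_2^2}=\frac{\eta K^2}{L^2}B,
\]
the quantity \eqref{eq:range} is $\ll\eta K^2+KB(K^2/L)^\gamma$. Moreover $K\ll Y\leq L\leq B$.

In both cases \eqref{eq:range} is $\ll KB(1+Y^2/L)^\gamma$. The square roots of these bounds form a geometric progression in $K$, so the triangle inequality in $L^2$ gives \eqref{eq:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
(i) Let $\gamma$ be permissible and $1\leq Y\leq L$. Take $p=1$, $\vb=0$, and $v\geq0$ with $v=1$ on $\Omega$. We may choose $v$ supported in the region attached to a slightly larger admissible triple.

By \eqref{eq:large-k} and \eqref{eq:small-k}, the terms of \eqref{eq:poisson} with $k_1=0$ or $|\vk|>2C'Y$ total $O(L(1+|y|)^{-2})$ for $|y|\leq Y$. All other terms have $|k_1|\geq L_1$. Lemmata \ref{lem:fejer} and \ref{lem:dual} give
\begin{equation}\label{eq:recursion}
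P(Y)\ll L^2/Y+B(1+Y^2/L)^\gamma,\qquad1\leq Y\leq L.
\end{equation}
Now let $Y\geq1$ be arbitrary, and put $\gamma'=\gamma/(1+2\gamma)$. Since $P$ is non-increasing, we may apply \eqref{eq:recursion} at $\min\{Y,L^{1-\gamma'}\}$. This yields
\[
P(Y)\ll L^2/Y+L^{1+\gamma'}+BL^{(1-2\gamma')\gamma}\ll L^2/Y+BL^{\gamma'}.
\]
So $\gamma'$ is permissible. Starting from $1$, we obtain the permissible exponents $\frac13,\frac15,\frac17,\ldots$, which proves (i).

(ii) For $Y\geq L$, the claim follows from (i) and Lemma \ref{lem:fejer}. Suppose $cL_1\leq|y|\leq Y\leq L$, and recall that $L\leq L_1^2$. By \eqref{eq:large-k} and \eqref{eq:small-k}, the terms of \eqref{eq:poisson} with $|\vk|>2C'Y$ or $|k_1|<cc'L_1$ total $O(1)$. Lemma \ref{lem:dual} with $\gamma=\eps$ bounds the rest.
\end{proof}

\section{The mean square of the trace}\label{sec:trace}

Eigenvalues are only approximately values of a homogeneous function, and their labels lie in a cone with sharp edges. The next lemma allows for both. By a \emph{lattice half-plane} we mean a set $\{m\geq0\}$, where $m$ is an integral affine function of the lattice coordinates of $\calL$ whose linear part has bounded coefficients.

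\begin{lemma}\label{lem:perturb}
Let $(\eta,\phi,J)$ be admissible and let $v$ be as in \eqref{eq:S}. Let $L_1=\ell\geq2$ and $L_2=\sigma\ell$, where $1/\ell\leq\sigma\leq1$ and $\eta\geq\sigma^2$. Let $\Pi$ be an intersection of at most two lattice half-planes, and let $\mu$ be a real function with
\[
\mu(\vx)=\ell^2G(\vx)^2+O(\sigma^{-2}),\qquad\vx\in\calL\cap\Omega\cap\Pi.
\]
Then, for $w$ in a bounded subset of $C_c^\infty(\R)$, fixed $c>0$, and $\tau\geq c/\ell$,
\[
\frac1\tau\int_{c/\ell\leq|t|\leq\tau}\Big|\sum_{\vx\in\calL\cap\Pi}v(\vx)\,w\big(\mu(\vx)/\ell^2\big)\,e(t\mu(\vx))\Big|^2\de t\ll\ell^{2+\eps}.
\]
\end{lemma}

\begin{proof}
We have $B\leq2\ell^2$. By Theorem \ref{thm:mean}\,(i), the number of pairs in $\calL\cap\Omega$ at which the values of $\ell^2G^2$ differ by at most $z$ is
\begin{equation}\label{eq:pairs}
\ll\sigma^2\ell^2z+\ell^{2+\eps}.
\end{equation}
For $z\gg\ell^2$ this bound is trivial.

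If $\tau\geq\sigma^2$, then a pair with $|\mu(\vx)-\mu(\vx')|\leq1/\tau$ is counted in \eqref{eq:pairs} with $z\ll\sigma^{-2}$. The claim then follows from Lemma \ref{lem:fejer}.

Suppose that $\tau\leq\sigma^2$. Expanding $e(t(\mu-\ell^2G^2))$ in a power series, we have
\[
w(\mu/\ell^2)e(t\mu)=e(t\ell^2G^2)\Big(w(G^2)+\sum_{l\geq0}(t/\tau)^lg_l(\vx)\Big),\qquad
\sum_{l\geq0}\sup|g_l|\ll\tau\sigma^{-2}.
\]
Here we used $g_0\ll\ell^{-2}\sigma^{-2}\ll\tau\sigma^{-2}$. By Lemma \ref{lem:fejer} and \eqref{eq:pairs}, the series contributes
\[
\ll\tau^2\sigma^{-4}\big(\sigma^2\ell^2/\tau+\ell^{2+\eps}\big)\ll\ell^{2+\eps}
\]
to the mean square.

It remains to treat the term $w(G^2)$. A function $m$ defining a lattice half-plane ranges over an interval of length $O(\ell)$ on $\calL\cap\Omega$. There the indicator of $\{m\geq0\}$ equals $\int_0^1g(\beta)e(\beta m)\de\beta$, with a Dirichlet kernel $g$ of $L^1$ norm $O(\log\ell)$. Minkowski's inequality and Theorem \ref{thm:mean}\,(ii), with $p=2$ and $y=t\ell^2$, complete the proof.
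\end{proof}

Away from singularities of the phase, admissibility is automatic.

\begin{lemma}\label{lem:regular}
Let $G$ be smooth, positive and homogeneous of degree one near $\vx\neq0$, with non-zero Hessian at $\vx$. After a permutation and reflection of the coordinates, $G$ agrees near $\vx$ with the phase of an admissible triple with $\eta=1$, and $\vx$ is interior to $\Omega$.
\end{lemma}

\begin{proof}
By Euler's identity, $x_1\partial_1G+x_2\partial_2G>0$. So we can arrange that $x_1>0$ and $\partial_1G(\vx)>0$. Put $\phi(\theta)=G(1,\theta)-1$. The Hessian of $G$ is $\phi''(x_2/x_1)$ times a matrix, so $\phi''(x_2/x_1)\neq0$. Hence \eqref{eq:admissible} holds on a short interval about $x_2/x_1$.
\end{proof}

We turn to the unit ball in $\R^n$. Its eigenvalues are the squares of the positive zeros $j_{\nu,k}$ of the Bessel functions $J_\nu$, where $k\geq1$ and $\nu=l+\frac n2-1$ with $l=0,1,2,\ldots$. The multiplicity is a polynomial in $\nu$ of degree $n-2$, except that it is $1$ instead of $2$ when $n=2$ and $l=0$.

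For $x>|\nu|$, let
\[
A_\nu(x)=\sqrt{x^2-\nu^2}-\nu\arccos(\nu/x),\qquad A_\nu'(x)=\frac{\sqrt{x^2-\nu^2}}{x}.
\]
For $\kappa>\max\{0,-\nu\}$, define $h(\nu,\kappa)$ by $A_\nu(h)=\pi\kappa$. This function is analytic and homogeneous of degree one, and $h\asymp\nu+\kappa$ for $\nu\geq0$. The following approximation is classical; see \cite{FLPS} for sharper enclosures. We include a proof to fix the uniformity.

\begin{lemma}\label{lem:bessel}
Let $\nu\geq0$, $k\geq1$, $\kappa=k-\frac14$, $j=j_{\nu,k}$ and $h=h(\nu,\kappa)$. With absolute implied constants,
\begin{equation}\label{eq:bessel1}
0\leq j^2-h^2\ll(h/\kappa)^{4/3}
\end{equation}
and
\begin{equation}\label{eq:bessel2}
A_\nu(j)=\pi\kappa+\frac{3j^2+2\nu^2}{24(j^2-\nu^2)^{3/2}}+O(\kappa^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
All positive zeros of $J_\nu$ exceed $\nu$. For $x>\nu$, put $f=x^2-\nu^2$ and $\xi=A_\nu(x)$. Since $A_\nu'$ is non-decreasing,
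\begin{equation}\label{eq:xi}
\xi\leq(x-\nu)\sqrt f/x\leq f^{3/2}/x^2.
\end{equation}
As a function of $\xi$, the product $U=f^{1/4}J_\nu(x)$ satisfies
\[
U''+(1+\psi)U=0,\qquad\psi=\frac{x^2(x^2+4\nu^2)}{4f^3}.
\]
The function $\psi$ is positive and decreasing, and $\psi\leq5/(4\xi^2)$ by \eqref{eq:xi}.

Let $\vartheta$ be the Pr\"ufer angle, with $\tan\vartheta=U/U'$, so that $\vartheta'=1+\psi\sin^2\vartheta$. By the asymptotics of $J_\nu$ at infinity, we may normalise it so that $\vartheta-\xi\to\pi/4$. McMahon's formula $j_{\nu,k}=\pi(k+\frac\nu2-\frac14)+o(1)$ shows that $\vartheta=\pi k$ at the $k$th zero for large $k$. As $\vartheta$ is increasing, this holds for all $k$. Thus
\begin{equation}\label{eq:prufer}
A_\nu(j)-\pi\kappa=\int_{A_\nu(j)}^\infty\psi\sin^2\vartheta\de\xi.
\end{equation}
The right-hand side is non-negative and $O(1/\kappa)$. In particular $j\geq h$ and $j\asymp h$. By \eqref{eq:xi}, we have $A_\nu'\geq(\pi\kappa/h)^{1/3}$ on $[h,j]$, and \eqref{eq:bessel1} follows.

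For \eqref{eq:bessel2}, write
\[
\sin^2\vartheta=\tfrac12-\tfrac14(\sin2\vartheta)'+O(\psi).
\]
After an integration by parts, the last two terms contribute $O(\kappa^{-2})$ to \eqref{eq:prufer}. Finally, differentiation shows that $\frac12\int_\xi^\infty\psi=(3x^2+2\nu^2)/(24f^{3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
We use \eqref{eq:dyadic}, and write $T_\ell(t)=\sum_jw_\ell(\mu_j/\ell^2)e(t\mu_j)$. Pieces with bounded $\ell$ are $O(1)$. For $c/\lambda\leq|t|\leq c_0/\ell$, the estimates \eqref{eq:W-piece} and \eqref{eq:short-piece} give $T_\ell(t)\ll\lambda^{n-1}$. There are $O(\log\lambda)$ pieces, so it suffices to prove, for large $\ell$ and $\tau\geq c_0/\ell$,
\begin{equation}\label{eq:piece-goal}
\frac1\tau\int_{c_0/\ell\leq|t|\leq\tau}|T_\ell(t)|^2\de t\ll\ell^{2n-2+\eps}.
\end{equation}

\emph{Twist spheres and flat tori.} For a twist sphere, the points $(m,l+\frac12)/\ell$ that contribute to $T_\ell$ lie in a fixed compact subset of the cone, away from the origin. We use Lemma \ref{lem:regular} and a fixed finite partition of unity. On each piece, \eqref{eq:revolution} allows us to apply Lemma \ref{lem:perturb} with $\sigma=\eta=1$ and $\Pi=\{|m|\leq l\}$. This gives \eqref{eq:piece-goal}. The eigenvalues of a flat two-torus are the squares of a Euclidean norm on $\Z^2$, and the same argument applies.

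\medskip
\emph{Balls.} By scaling we may assume that the radius is $1$. The exceptional multiplicity for $n=2$ changes $T_\ell$ by $O(\ell)$, which is acceptable. We may therefore treat the multiplicity as $\ell^{n-2}$ times a smooth weight in $\nu/\ell$. Only labels with $\nu+\kappa\asymp\ell$ contribute.

Fix a small $\sigma_0>0$. We partition the range of $\kappa$ smoothly into one piece with $\kappa\gg\sigma_0\ell$, and $O(\log\ell)$ pieces with $\kappa\asymp\sigma\ell$, where $\sigma\ell=1,2,4,\ldots$ and $\sigma\leq\sigma_0$.

The level curve $h=1$ is the graph $\kappa=A_\nu(1)/\pi$. Its second derivative in $\nu$ is $1/(\pi\sqrt{1-\nu^2})\neq0$, so the Hessian of $h$ never vanishes. On the first piece, \eqref{eq:bessel1} gives $j^2=h^2+O(1)$. We argue as for twist spheres, with $\Pi=\{l\geq0\}$.

On the other pieces $\nu\asymp\ell$. For small $s>0$ we have $A_1(1+s)=s^{3/2}a(s)$, with $a$ analytic and $a(0)>0$. Hence, for small $\kappa/\nu$,
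\[
h(\nu,\kappa)=\nu\Big(1+g\big((\kappa/\nu)^{2/3}\big)\Big),
\]
where $g$ is analytic near $0$, $g(0)=0$ and $g'(0)>0$. In the coordinates $\vx=(\nu/\ell,\kappa/(\sigma\ell))$, we therefore have $h=\ell G(\vx)$ with
\[
\eta=\sigma^{2/3},\qquad\phi(\theta)=\eta^{-1}g(\eta\theta^{2/3}).
\]
Here $\theta$ lies in a fixed compact subinterval of $(0,\infty)$. As $\eta\to0$, the function $\phi$ tends to $g'(0)\theta^{2/3}$ with all its derivatives. If $\sigma_0$ is small, these triples are thus admissible with common constants. We have $\eta\geq\sigma^2$, and \eqref{eq:bessel1} gives
\[
j^2-\ell^2G(\vx)^2\ll\sigma^{-4/3}\leq\sigma^{-2}.
\]
So Lemma \ref{lem:perturb} applies to each piece. Summing over the pieces proves \eqref{eq:piece-goal}.
\end{proof}

\section{The remainder for two basic factors}\label{sec:two}

Let $M=M_1\times\cdots\times M_r$ and $n_i=\dim M_i$. We write $T_i$, $T_i^0$ and $W_i$ for the objects \eqref{eq:trace} and \eqref{eq:W} of the $i$th factor. Choose $c>0$ so that \eqref{eq:short} holds for every factor when $|t|\leq c/\lambda$.

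The convolution $m_a*m_{a'}$ is a constant multiple of $m_{a+a'}$. Hence, for $E\geq1$,
\begin{equation}\label{eq:convolution}
(W_1*\cdots*W_r)([0,E])=b_0E^{d/2}+b_1E^{(d-1)/2}+b_2E^{(d-2)/2}+O(E^{(d-3)/2}).
\end{equation}
The Laplace transform of $W_i$ is
\[
(4\pi s)^{-n_i/2}\Big(\Vol(M_i)-\tfrac12\sqrt{\pi s}\,\Vol(\partial M_i)+O(s)\Big).
\]
Multiplying these transforms shows that $b_0=a_0$ and $b_1=a_1$.

\begin{lemma}\label{lem:smoothing}
For $1/\lambda\leq\zeta\leq1$,
\[
R_M(\lambda)-b_2\lambda^{d-2}\ll\zeta\lambda^{d-2}+\lambda^{d-11/5}\log\lambda
+\int_{|t|\geq c/\lambda}\Big(\prod_{i=1}^r|T_i(t)|+\prod_{i=1}^r|T_i^0(t)|\Big)\frac{\mathrm dt}{|t|(1+\zeta|t|)^A}.
\]
\end{lemma}

\begin{proof}
Let $K_\pm$ be the convolution of the indicator of $[-\lambda^2,\lambda^2\pm\zeta]$ with a standard non-negative mollifier supported in $[-\zeta,\zeta]$. On $[0,\infty)$, the indicator of $[0,\lambda^2]$ lies between $K_-$ and $K_+$. Both functions vanish beyond $2\lambda^2$, and
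\[
\widehat K_\pm(t)\ll\min\{\lambda^2,|t|^{-1}\}(1+\zeta|t|)^{-A}.
\]
The eigenvalues of $M$ are the sums of eigenvalues of its factors, and all are non-negative. So the cut-offs $\chi$ may be inserted freely, and Fourier inversion gives
\[
\sum_jK_\pm(\mu_j)=\int\widehat K_\pm\prod_iT_i\de t,\qquad
\int K_\pm\de(W_1*\cdots*W_r)=\int\widehat K_\pm\prod_iT_i^0\de t.
\]
By \eqref{eq:convolution}, the second expression equals
\[
a_0\lambda^d+a_1\lambda^{d-1}+b_2\lambda^{d-2}+O(\zeta\lambda^{d-2}).
\]
For $|t|\leq c/\lambda$, the two products differ by $O(\lambda^{d-11/5})$, by \eqref{eq:short} and the trivial bounds. The integral of $|\widehat K_\pm|$ over this range is $O(\log\lambda)$. The remaining range gives the integral in the statement.
\end{proof}

Suppose now that $M_1$ and $M_2$ are basic. We split the range of $t$ dyadically, and apply Cauchy--Schwarz and Theorem \ref{thm:main3}. Together with \eqref{eq:T0}, this gives
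\begin{equation}\label{eq:two-factors}
\int_{|t|\geq c/\lambda}\big(|T_1T_2|+|T_1^0T_2^0|\big)\frac{\mathrm dt}{|t|(1+\zeta|t|)}\ll\lambda^{n_1+n_2-2+\eps},
\qquad1/\lambda\leq\zeta\leq1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
(i) Take $\zeta=1$ in Lemma \ref{lem:smoothing}. Use \eqref{eq:two-factors} for the first two factors and the trivial bound $O(\lambda^{n_i})$ for the others.

(ii) By \cite{MS}, the heat trace of $M_i$ is
\[
(4\pi s)^{-n_i/2}\Big(\Vol(M_i)-\tfrac12\sqrt{\pi s}\,\Vol(\partial M_i)+\beta_is+O(s^{3/2})\Big).
\]
For a ball, $\beta_i$ is a positive multiple of the total mean curvature of the boundary. For a twist sphere it is a positive multiple of the total Gauss curvature. In both cases $\beta_i>0$. The coefficient of $s^{1-d/2}$ in the product of these traces is a sum of positive multiples of the $\beta_i$ and of products of two boundary terms. It is therefore a positive number $\beta$, and
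\begin{equation}\label{eq:laplace}
s\int_0^\infty R_M(\sqrt E)\,\mathrm e^{-sE}\de E=(\beta+o(1))\,s^{1-d/2},\qquad s\to0.
\end{equation}
This is impossible if $\limsup\lambda^{2-d}R_M(\lambda)\leq0$.
\end{proof}

\section{The third term}\label{sec:three}

To go below $\lambda^{d-2}$ we need cancellation in one more factor, at all times up to a small power of $\lambda$. The trace of a cube is periodic in $t$ and has no such cancellation. For a ball it comes from the third derivative of $h^2$.

\begin{lemma}\label{lem:pointwise}
There is an absolute constant $\delta\in(0,\frac16)$ such that, for a ball $M$ of dimension $n\geq2$ and fixed $c>0$,
\[
T_M(t)\ll\lambda^{n-\delta},\qquad c/\lambda\leq|t|\leq\lambda^\delta.
\]
\end{lemma}

\begin{proof}
By scaling, it suffices to treat the unit ball for $1/\lambda\ll|t|\ll\lambda^\delta$. Below, $O(\delta)$ in an exponent has an absolute implied constant. The labels in $T_M$ satisfy $\nu,\kappa\ll\lambda$. Those with $\min\{\nu,\kappa\}\leq\lambda^{1-\delta}$ contribute $O(\lambda^{n-\delta})$.

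For the remaining labels, put $f=h^2-\nu^2$. By \eqref{eq:xi}, each of $\nu$, $h$ and $\sqrt f$ is $\lambda^{1+O(\delta)}$. From \eqref{eq:bessel1} we have $j_{\nu,k}-h\ll\lambda^{-1+O(\delta)}$. Expanding both sides of \eqref{eq:bessel2} about $h$ then gives
\[
j_{\nu,k}^2=h^2+h_0+O(\lambda^{-1+O(\delta)}),\qquad h_0=\frac{h^2(3h^2+2\nu^2)}{12f^2}.
\]
For fixed $\nu$, the function $h_0$ is monotone in $\kappa$ and $O(\lambda^{O(\delta)})$. So $\chi(j_{\nu,k}^2/\lambda^2)e(th_0)$ has total variation $O(\lambda^{O(\delta)})$ in $k$.

Since $\partial h/\partial\kappa=\pi h/\sqrt f$, we find
\[
\frac{\partial(h^2)}{\partial\kappa}=\frac{2\pi h^2}{\sqrt f},\qquad
\frac{\partial^2(h^2)}{\partial\kappa^2}=2\pi^2\Big(1-\frac{\nu^4}{f^2}\Big),\qquad
\frac{\partial^3(h^2)}{\partial\kappa^3}=\frac{8\pi^3\nu^4h^2}{f^{7/2}}=\lambda^{-1+O(\delta)}.
\]
On any interval of $k$ in the present range, van der Corput's third derivative test \cite[Theorem 5.11]{Titchmarsh} gives
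\[
\sum_ke(th^2)\ll\lambda^{O(\delta)}\Big(\lambda\,(|t|/\lambda)^{1/6}+\lambda^{1/2}(|t|/\lambda)^{-1/6}\Big)\ll\lambda^{5/6+O(\delta)}.
\]
We apply partial summation in $k$, and then sum over the $O(\lambda)$ values of $\nu$ with multiplicities $O(\lambda^{n-2})$. This gives
\[
T_M(t)\ll\lambda^{n-\delta}+\lambda^{n-1/6+O(\delta)},
\]
and the lemma follows on taking $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Take $\zeta=\lambda^{-\delta/2}$ in Lemma \ref{lem:smoothing}. If $A$ is large, the range $|t|>\lambda^\delta$ contributes $O(1)$. For $c/\lambda\leq|t|\leq\lambda^\delta$, Lemma \ref{lem:pointwise} and \eqref{eq:T0} give
\[
|T_3(t)|+|T_3^0(t)|\ll\lambda^{n_3-\delta}.
\]
With \eqref{eq:two-factors} and the trivial bounds for any further factors, this range contributes $O(\lambda^{d-2-\delta+\eps})$. Hence
\[
R_M(\lambda)=b_2\lambda^{d-2}+O(\lambda^{d-2-\delta/2}).
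\]
Taking Laplace transforms as in \eqref{eq:laplace} shows that $\Gamma(d/2)b_2$ is the coefficient of $s^{1-d/2}$ in the heat trace of $M$. Thus $b_2=a_2$, and \eqref{eq:main2} holds with $\delta_0=\delta/2$.
\end{proof}

\end{document}
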